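\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\newtheorem*{maincor}{Corollary~\ref{detects}}
\newtheorem*{khthm}{Theorem~\ref{kh}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Kh}{Kh}

\title{Cable Links, Cubes and Knot Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an $L$-space knot and $m\geq\max(2g(K),1)$. We show that an $n$-component link with the knot Floer homology of the coherently oriented cable $K_{n,nm}$ is the $(n,nm)$-cable of an $L$-space knot with the same knot Floer homology as $K$. Binns and Dey reached this conclusion from link Floer homology, which has $n$ Alexander gradings instead of one. For $n\leq 3$ the number of components need not be assumed. In particular, knot Floer homology detects $T(2,2m)$ and $T(3,3m)$ for every $m\neq0$. Using a spectral sequence of Nahm, we also show that Khovanov homology detects $T(2,2m)$.
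\end{abstract}

\maketitle

\section{Introduction}

The link Floer homology $\HFL(L)$ of a link $L\subset S^3$ has one Alexander grading for each component~\cite{OSlinks}. Knot Floer homology $\HFK(L)$~\cite{OSknots,Ra} remembers only their sum. The first invariant therefore sees the whole Thurston norm, while the second directly sees only the complexity of Seifert surfaces. In this paper we ask whether the weaker invariant can still recognize cable links.

We write $K_{n,nm}$ for the link formed by $n\geq2$ parallel copies of a knot $K$, all oriented in the same direction, with pairwise linking number $m$. An \emph{$L$-space knot} is a knot with a positive $L$-space surgery; the unknot is allowed. Coefficients are in $\F=\Z/2$, and isomorphisms preserve the Maslov and Alexander gradings. We prove:

\begin{mainthm}
Let $K$ be an $L$-space knot, $n\geq 2$ and $m\geq\max(2g(K),1)$. Let $L$ be a link with $\HFK(L)\cong\HFK(K_{n,nm})$. If $n\geq4$, assume that $L$ has $n$ components. Then $L$ is isotopic to $K'_{n,nm}$ for an $L$-space knot $K'$ with $\HFK(K')\cong\HFK(K)$.
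\end{mainthm}

The closest earlier result is the main theorem of Binns--Dey~\cite{BD}, recalled as Theorem~\ref{BDthm} below. It has the same conclusion under the hypothesis $\HFL(L)\cong\HFL(K_{n,nm})$, which implies both of our hypotheses on $L$. What we prove is that the missing $n-1$ Alexander gradings can be reconstructed. Their theorem then finishes the argument. Unlike them, we use the full Maslov grading. We do not know whether the assumption on the number of components can be dropped for $n\geq4$.

The proof combines Gorsky--Hom's computation of $\HFL(K_{n,nm})$~\cite{GH} with a decomposition of twisted link Floer homology into cubes, and with the basepoint actions on the link Floer complex. Several detection results follow.

\begin{maincor}
Knot Floer homology detects the following links among all links if $n=2,3$, and among $n$-component links if $n\geq4$:
\begin{enumerate}
\item $T(n,nm)$ for $m\neq0$;
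\item $T(2,3)_{n,nm}$ for $m\geq2$, and in particular $T(2n,3n)$;
\item $T(2,5)_{n,nm}$ for $m\geq4$, and in particular $T(2n,5n)$.
\end{enumerate}
\end{maincor}

To our knowledge only finitely many of these links were known to be detected by knot Floer homology. Besides the Hopf links, there are $T(2,4)$, $T(2,6)$ and $T(3,3)$, due to Binns--Martin~\cite{BM}, and $T(2,8)$ and $T(2,10)$, due to Binns--Dey~\cite{BDrank}. The infinite families in~\cite[Theorem 3.2]{BM} and~\cite[Theorem 4.1]{BD} consist of two-component cables with the \emph{other} orientation, for which the cabling annulus is a Seifert surface.

The conclusion of Theorem~\ref{main} is best possible, since by~\cite{GH} every such $K'_{n,nm}$ has the Floer homology of $K_{n,nm}$. For instance $T(3n,4n)$ is not detected, because $T(3,4)$ and the $(2,3)$-cable of $T(2,3)$ are $L$-space knots~\cite{He} with the same Alexander polynomial.

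The cube decomposition also has a consequence outside Floer homology.

\begin{khthm}
Khovanov homology with coefficients in $\F$ detects $T(2,2m)$ for every $m\neq0$.
\end{khthm}

Detection by Khovanov homology was known for $|m|\leq5$; see~\cite{Ma,BDrank} and the references there. This theorem, and nothing else in the paper, uses Nahm's preprint~\cite{Na}.

Section~\ref{prelim} collects background and constructs the cube decomposition. Section~\ref{many} proves Theorem~\ref{main}, apart from the reconstruction of gradings for $n=2$, which occupies Section~\ref{two}. Section~\ref{khsection} treats Khovanov homology.

\section{Preliminaries on Link and Knot Floer Homology}\label{prelim}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, let $e_I=\sum_{i\in I}e_i$, and let $\one=(1,\dots,1)$. Vectors are compared coordinatewise. The \emph{height} $\hgt(s)$ of a vector is the sum of its coordinates. We write $[f,f']=ff'+f'f$.

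Let $L=L_1\cup\dots\cup L_n$, with $n\geq2$ and linking numbers $\ell_{il}$. Put $G=\HFL(L)$, with Maslov grading $M$ and Alexander grading $A=(A_1,\dots,A_n)$, and set $M'=M-2\hgt(A)$. A \emph{generator} is a non-zero homogeneous element, and its height is that of its Alexander grading. We use the following facts from~\cite{OSlinks}; see~\cite{Ze} for the formulation with two sets of variables.

\begin{itemize}
\item[(F1)] $\HFK(L)$ is $G$ with the gradings $M+\frac{n-1}{2}$ and $\hgt(A)$. Up to a unit, the graded Euler characteristic of $G$ is $\Delta_L(t_1,\dots,t_n)\prod_i(t_i-1)$.
\item[(F2)] $G_\mu(s)\cong G_{\mu-2\hgt(s)}(-s)$.
\item[(F3)] The full link Floer complex is homotopy equivalent to a complex $C=G\otimes\F[U_1,V_1,\dots,U_n,V_n]$ whose differential $\partial$ has no constant term. If $U^\mu V^\nu y$ occurs in $\partial x$, then
\begin{equation}\label{gr}
\begin{gathered}
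M(y)=M(x)-1+2\hgt(\mu),\qquad M'(y)=M'(x)-1+2\hgt(\nu),\\
A(y)=A(x)+\mu-\nu.
\end{gathered}
\end{equation}
Reversing $L_i$ exchanges $U_i$ with $V_i$ and negates $A_i$.
\item[(F4)] Setting all $V_i=1$ gives a complex homotopy equivalent to the Koszul complex on the elements $U_i+U_n$, $i<n$. The differential $d=\partial|_{U=0,V=1}$ on $G$ has homology $(\F_0\oplus\F_{-1})^{\otimes(n-1)}$, graded by $M$. The same holds for $d'=\partial|_{U=1,V=0}$, graded by $M'$.
\item[(F5)] Let $n=2$. Setting $V_2=1$ and the other variables to $0$ gives homology $\HFK(L_1)\otimes\F^2$, with $A_1$ shifted by $\ell_{12}/2$. With $U_2$ in place of $V_2$ the shift is $-\ell_{12}/2$.
\end{itemize}

We also need two classical results. Torres~\cite{To} showed that, up to units,
\[
\Delta_L|_{t_i=1}=\Big(\prod_{l\neq i}t_l^{\ell_{il}}-1\Big)\Delta_{L-L_i}\quad(n\geq3),\qquad
\Delta_L(t,1)=\frac{t^{\ell_{12}}-1}{t-1}\Delta_{L_1}(t)\quad(n=2).
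\]
Hoste~\cite{Ho} showed that the coefficient of $z^{n-1}$ in the Conway polynomial is $\pm\sum_T\prod_{il\in T}\ell_{il}$, where $T$ ranges over the $n^{n-2}$ trees with vertices $1,\dots,n$. So $\HFK(L)$ and $n$ determine this sum up to sign.

Call a complex \emph{essential} if it is not acyclic after all variables are set to $1$.

\begin{lemma}\label{essential}
$C$ is essential. If a subcomplex or quotient complex of $C$ is spanned by generators and is essential, then it has non-zero homology with respect to both $d$ and $d'$.
\end{lemma}

\begin{proof}
The Koszul differential in (F4) vanishes when all $U_i=1$. For the second claim, set all $V_i=1$ and all $U_i=U$. This gives a finitely generated graded free complex over $\F[U]$, and such a complex is contractible if it is acyclic modulo $U$. The argument for $d'$ is symmetric.
\end{proof}

A \emph{cube} with \emph{top} $(\mu,s)$ is a graded vector space with one basis element in each grading $(M,A)=(\mu-|I|,s-e_I)$, for $I\subseteq\{1,\dots,n\}$. The element with $|I|=n$ is its \emph{bottom}. Part (1) of the next lemma is the relative homology action of Zemke~\cite{Ze}. Part (2) applies the basepoint maps of Sarkar~\cite{Sa} with twisted coefficients; Clifford relations between such maps also appear in work of Baldwin--Levine--Sarkar~\cite{BLS}.

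\begin{lemma}\label{twisted}
\begin{enumerate}
\item For $i\neq l$ there is an endomorphism $H_{il}$ of the module $C$, obeying~\eqref{gr}, with $[\partial,H_{il}]=U_iV_i+U_lV_l$.
\item There is a direct sum of cubes $\widetilde G$, over a field containing $\F$, such that $\dim\widetilde G_\mu(s)\leq\dim G_\mu(s)$ and $\chi(\widetilde G(s))=\chi(G(s))$ for all $\mu$ and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an admissible Heegaard diagram with one pair of basepoints $w_i,z_i$ on each component. For $i<n$ choose a generic arc from $w_n$ to $w_i$. Given a domain $D$, let $a_i(D)$ be the sum of the jumps in the multiplicity of $D$ at the points where this arc crosses the $\alpha$-curves. Weight each disk in the differential by $\prod_{i<n}T_i^{a_i(D)}$, and call the resulting map $\partial_T$.

The functions $a_i$ are additive. So in the usual computation of $\partial^2$, broken disks still cancel except against boundary degenerations. By~\cite[Theorem 5.5]{OSlinks}, each component of the complement of the $\alpha$-curves or of the $\beta$-curves contributes one degeneration modulo $2$. The $\beta$-component containing $w_i$ and $z_i$ has weight $1$. The $\alpha$-component containing them has weight $T_i$, where $T_n=(T_1\cdots T_{n-1})^{-1}$. Hence
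\begin{equation}\label{curved}
\partial_T^2=\sum_{i=1}^n(1+T_i)U_iV_i.
\end{equation}
Differentiating with respect to $T_i$ at $T=\one$ gives a null-homotopy of $U_iV_i+U_nV_n$. Adding these homotopies and transferring them to $C$ proves (1).

Let $\widetilde G$ be the homology of $\partial_T|_{U=V=0}$ over the field $\F(T_1,\dots,T_{n-1})$. Specializing to $T=\one$ cannot increase the rank of a matrix, which gives the comparison with $G$. By~\eqref{curved}, the coefficients of $U_i$ and $V_i$ in $\partial_T$ induce maps $\phi_i$ and $\psi_i$ on $\widetilde G$, of degrees $(1,e_i)$ and $(-1,-e_i)$. These maps square to zero and commute, except that $[\phi_i,\psi_i]=1+T_i\neq0$. Thus $\widetilde G=\ker\phi_i\oplus\psi_i\ker\phi_i$, the map $\psi_i$ is injective on $\ker\phi_i$, and the maps with other indices preserve $\ker\phi_i$. Iterating, each element of a homogeneous basis of $\bigcap_i\ker\phi_i$ is the top of a cube, and $\widetilde G$ is the sum of these cubes.
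\end{proof}

After setting all $V_i=1$, let $\Phi_r$ be the coefficient of $U_r$ in $\partial$, and let $\eta_{il}$ and $\eta_{il}^r$ be the constant term and the coefficient of $U_r$ in $H_{il}$. These are operators on $G$. The maps $\Phi_r$ and $\eta_{il}$ commute with $d$, and
\begin{equation}\label{cliff}
[\Phi_r,\eta_{il}]+[d,\eta^r_{il}]=\delta_{ri}+\delta_{rl}.
\end{equation}
By~\eqref{gr}, $d$ and $\eta_{il}$ lower $M$ by one and raise no Alexander grading. The maps $\Phi_r$ and $\eta^r_{il}$ raise $M$ by one, raise $A_r$ by at most one, and raise no other Alexander grading. Also $d$ strictly lowers height, and $d'$ strictly raises it.

\subsection*{Cables of $L$-space knots}
Fix an $L$-space knot $K$ of genus $g$, and $m\geq\max(2g,1)$. By~\cite{OSlens}, $\Delta_K(t)/(1-t^{-1})=\sum_{\sigma\in S}t^{g-\sigma}$ for a set $S$ of non-negative integers. It contains $0$ and all $\sigma\geq2g$, and $\sigma\in S$ if and only if $2g-1-\sigma\notin S$. Put $N=(n-1)m+2g$, and for $k\in\Z$ define
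\begin{gather*}
j_k=\#\{0\leq i<n: k-im\in S\}-1,\qquad h_k=\sum_{i<k}(j_i+1),\\
c_k=n(N/2-k),\qquad z_k=-2h_k-2c_k.
\end{gather*}
Then $j_k=-1$ for $k<0$ and $j_k=n-1$ for $k\geq N$. For $0\leq u<n$ and $0\leq\rho<m$,
\begin{equation}\label{jk}
j_{um+\rho}=u\ \text{ if }\rho\in S,\qquad j_{um+\rho}=u-1\ \text{ if }\rho\notin S.
\end{equation}
Moreover $j_k+j_{N-1-k}=n-2$. It follows that $z_k=-2h_{N-k}\leq0$ and $z_{k+1}-z_k=2(n-1-j_k)\geq0$. Finally set
\[
p_k=\min(j_k,\,n-2-j_{k-1}),\qquad q_k=\min(j_{k-1},\,n-2-j_k),
\]
so that $\{p_k,\,n-2-q_k\}=\{j_k,\,n-2-j_{k-1}\}$ and $p_k+q_k\leq n-2$.

\begin{theorem}[{Gorsky--Hom~\cite[Theorem 3]{GH}}]\label{GHthm}
$\HFL(K_{n,nm})$ is the direct sum over $k\in\Z$ of the following spaces, where subscripts are Maslov gradings.
\begin{enumerate}
\item In Alexander grading $(N/2-k)\one$, an \emph{upper chain} and a \emph{lower chain},
\[
\bigoplus_{t=0}^{p_k}\F^{\binom{n-1}{t}}_{-2h_k-t}\qquad\text{and}\qquad\bigoplus_{t=0}^{q_k}\F^{\binom{n-1}{t}}_{-2h_k-(n-2)+t}.
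\]
\item In Alexander grading $(N/2-k)\one-e_I$ with $0<|I|<n$, the space $\F^{\binom{n-2}{j_k}}_{-2h_k-j_k-|I|}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Binns--Dey~\cite[Theorems 3.1 and 3.2]{BD}}]\label{BDthm}
With $K$ and $m$ as above, any link $L$ satisfying $\HFL(L)\cong\HFL(K_{n,nm})$ is the $(n,nm)$-cable of an $L$-space knot $K'$ with $\HFK(K')\cong\HFK(K)$.
\end{theorem}

Suppose $L$ has $n$ components and $\HFK(L)\cong\HFK(K_{n,nm})$. Then Theorem~\ref{GHthm} gives the dimension of $G$ in each Maslov grading and height. We call the part of $G$ of height $c_k$ \emph{level $k$}, and the part of height strictly between $c_{k+1}$ and $c_k$ \emph{block $k$}. At each height in a block, $G$ occupies at most one Maslov grading.

\section{Knot Floer homology and $(n,nm)$-cables}\label{many}

This section is devoted to the main theorem and its corollary.

\begin{theorem}\label{main}
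Let $K$ be an $L$-space knot, $n\geq 2$ and $m\geq\max(2g(K),1)$. Let $L$ be a link with $\HFK(L)\cong\HFK(K_{n,nm})$. If $n\geq4$, assume that $L$ has $n$ components. Then $L$ is isotopic to $K'_{n,nm}$ for an $L$-space knot $K'$ with $\HFK(K')\cong\HFK(K)$.
\end{theorem}

\begin{corollary}\label{detects}
Knot Floer homology detects the following links among all links if $n=2,3$, and among $n$-component links if $n\geq4$:
\begin{enumerate}
\item $T(n,nm)$ for $m\neq0$;
\item $T(2,3)_{n,nm}$ for $m\geq2$, and in particular $T(2n,3n)$;
\item $T(2,5)_{n,nm}$ for $m\geq4$, and in particular $T(2n,5n)$.
\end{enumerate}
\end{corollary}

We first show that $G$ is built from the pieces in Theorem~\ref{GHthm}, each possibly translated off the diagonal. We then show that consecutive pieces fit together, which puts most of them on the diagonal. The Torres formula places the rest.

Through the end of the proof of Lemma~\ref{diagonal}, assume that $n\geq3$, that $L$ has $n$ components, and that $\HFK(L)\cong\HFK(K_{n,nm})$. By~\eqref{jk} we have $|j_k-j_{k-1}|\leq2<n$, so $p_k,q_k\leq n-2$.

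\begin{lemma}\label{chains}
As a multigraded vector space, level $k$ of $G$ is the sum of the upper chain placed in one Alexander grading and the lower chain placed in one, possibly different, Alexander grading.
\end{lemma}

\begin{proof}
Write $p=p_k$ and $q=q_k$. Let $E_t$ be the part of level $k$ in Maslov grading $-2h_k-t$; it vanishes unless $0\leq t\leq n-2$. For $i,l<n$, let $\alpha_i$ be the constant term of $H_{in}$ and $\Omega_l$ the coefficient of $U_lV_l$ in $\partial$, now with no variables specialized. These maps preserve $A$, and they send $E_t$ to $E_{t+1}$ and $E_{t-1}$ respectively. The coefficient of $U_lV_l$ in Lemma~\ref{twisted}(1) reads
\[
[\Omega_l,\alpha_i]=\delta_{il}+\epsilon_{il}.
\]
Here $\epsilon_{il}$ is a sum of terms $[f,f']$, where $f$ and $f'$ are coefficients of single variables in $\partial$ and $H_{in}$ respectively.

The maps $f,f'$ shift Maslov grading and height by $\pm(1,1)$. Comparing with the gradings of blocks $k-1$ and $k$, we see that they vanish on $E_t$ unless $t\in\{p,n-2-q\}$. So does $\epsilon_{il}$. Next, each $\alpha_i$ vanishes on blocks, and it commutes with $f$ by the linear terms of Lemma~\ref{twisted}(1). As $f$ sends levels to blocks, $f\alpha_i=\alpha_if=0$. Hence $\alpha_{i'}\epsilon_{il}\alpha_{i''}=0$ for all indices.

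For $I\subseteq\{1,\dots,n-1\}$ let $\alpha_I$ and $\Omega_I$ be the products taken in increasing order. If $p\geq1$, then $E_0$ is spanned by one generator $a$, and the relations give $\Omega_J\alpha_Ia=\delta_{IJ}a$ for $|I|=|J|\leq p$. So the elements $\alpha_Ia$ with $|I|\leq p$ span a copy of the upper chain in grading $A(a)$. Likewise, if $q\geq1$, then $E_{n-2}$ is spanned by one generator $b$, and $\alpha_I\Omega_Jb=\delta_{IJ}b$ for $|I|=|J|\leq q$. So the elements $\Omega_Jb$ with $|J|\leq q$ span a copy of the lower chain in grading $A(b)$.

A chain with $p\leq0$ or $q\leq0$ has dimension at most one. The lemma therefore follows, except when $p,q\geq1$ and $p+q=n-2$. In that case we must show that the two copies meet trivially in $E_p$. It suffices to show that $x=\alpha_I\alpha_{I'}a$ vanishes when $|I|=q$ and $|I'|=p$. Choose $l<n$ outside $I\cup I'$. Since $x\in E_{n-2}$, we have $x=\alpha_l\Omega_lx$. Move $\Omega_l$ to the right until it kills $a$. The only error term arises on $E_p$, and it has a factor $\alpha_{i'}\epsilon_{il}\alpha_{i''}$. Thus $x=0$.
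\end{proof}

Let $\I=\{k:0\leq j_k\leq n-2\}$ be the set of indices of non-zero blocks.

\begin{lemma}\label{cubes}
There are vectors $s_k$ of height $c_k$, for $k\in\I$, such that $\widetilde G$ is the sum over $k\in\I$ of $\binom{n-2}{j_k}$ cubes with top $(-2h_k-j_k,s_k)$. In the blocks, $G$ and $\widetilde G$ have the same multigraded dimensions. If $s_k=(N/2-k)\one$ for all $k\in\I$, then $G\cong\HFL(K_{n,nm})$.
\end{lemma}

\begin{proof}
Of two consecutive heights, at least one belongs to a block. So all tops of a given height have the same Maslov grading, and their number is determined by the Euler characteristic. Since $\sum_{t\leq p}(-1)^t\binom{n-1}{t}=(-1)^p\binom{n-2}{p}$, the Euler characteristic of $G$, graded by height, is
\[
(1-t^{-1})^n\sum_{k\in\I}(-1)^{j_k}\tbinom{n-2}{j_k}t^{c_k}.
\]
Thus there are $\binom{n-2}{j_k}$ tops of height $c_k$, and no others. The gradings of block $k$ show that their Maslov grading is $-2h_k-j_k$.

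We prove by induction on $k$ that these tops share an Alexander grading $s_k$. This is clear if level $k$ occupies only one Alexander grading. Otherwise both chains are non-zero, so $k-1,k\in\I$. If $p_k+q_k<n-2$, the Maslov gradings put all tops of height $c_k$ in one chain and all bottoms of that height in the other. If $p_k+q_k=n-2$, there are $\binom{n-2}{p_k}$ tops and equally many bottoms, and each chain has Euler characteristic $\pm\binom{n-2}{p_k}$. By induction the bottoms lie in the grading of one chain. The grading of the other chain must then carry all the tops.

We have also shown that each Alexander grading occupied by level $k$ is $s_{k-1}-\one$ or $s_k$. In a block, each Alexander grading carries at most one Maslov grading, so dimensions are determined by Euler characteristics. The remaining claims follow.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{junction}
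If $k<k'$ are consecutive elements of $\I$, then $s_{k'}\leq s_k-\one$. In particular, equality holds if $k'=k+1$.
\end{proposition}

\begin{proof}
Put $v=s_k-\one$, $v'=s_{k'}$, $j=j_k$ and $j'=j_{k'}$, and suppose $v'\not\leq v$. Since $\hgt(v')\leq\hgt(v)$, there are indices $l,l'$ with $v'_l>v_l$ and $v'_{l'}<v_{l'}$.

\smallskip\noindent\emph{Step 1: cutting $G$ in two.}
The symmetry (F2) gives $s_{N-1-i}=\one-s_i$, and takes the upper chain of level $i$ to that of level $N-i$. So we are free to replace $(k,k')$ by $(N-1-k',N-1-k)$. If $k'=k+1$, then $v$ and $v'$ are the gradings of the two chains of level $k'$, and we may assume that the upper chain lies in grading $v'$. If $k'>k+1$, then the intermediate $j_i$ all equal $-1$ or all equal $n-1$, and we may assume the former. Then level $k+1$ is a lower chain, level $k'$ is an upper chain, and nothing lies between them.

In both cases $h:=h_{k+1}=h_{k'}\geq1$, and $G=G^+\oplus G^-$ as follows. The space $G^+$ consists of the lower chain in grading $v$ and everything of greater height. The space $G^-$ consists of the upper chain in grading $v'$ and everything of smaller height. Theorem~\ref{GHthm} and Lemma~\ref{cubes} give:
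\begin{itemize}
\item[(a)] $M\leq-2h$ on $G^-$, with equality for just one generator $a$, and $A(a)=v'$. Outside the chain, $M\leq-2h-1-j'$ on $G^-$.
\item[(b)] $M\geq-2h+2-n$ on $G^+$, with equality for just one generator $b$, and $A(b)=v$. Outside the chain, $M\geq-2h+3-n+j$ on $G^+$.
\item[(c)] Generators of $G^+$ of height at most $\hgt(v)+1$ have $A\geq v$. Generators of $G^-$ of height at least $\hgt(v')-1$ have $A\leq v'$.
\end{itemize}

\smallskip\noindent\emph{Step 2: operators preserving $G^-$.}
Suppose $x\in G^-$ and $y\in G^+$ are generators with $A(y)\leq A(x)+e_r$. Then (c) applies and gives $v\leq v'+e_r$, so $r=l'$. Hence $G^-$ is preserved by $d$, by every $\eta_{ii'}$, and by $\Phi_r$ and $\eta^r_{ii'}$ for $r\neq l'$.

If $j=j'=0$, more is true. Put $z=z_{k'}$. By Theorem~\ref{GHthm}, $M'\geq z$ on $G^-$, with equality only for $a$. As $n\geq3$, also $M'\leq z-1$ on $G^+$, with equality possible only for $b$. By~\eqref{gr}, a term of $\partial$ or $H_{ii'}$ from $G^-$ to $G^+$ must go from $a$ to $b$ and involve no $V$ variable. This would give $v'\leq v$. So there are no such terms at all.

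Put $o=l$ if $j=j'=0$, and $o=l'$ otherwise. For $i\neq o$, the maps $\Phi_i$ and $\eta_i:=\eta_{io}$ act on the long exact sequence in $d$-homology of
\[
0\to G^-\to G\to G^+\to0.
\]
By~\eqref{cliff}, they satisfy $[\Phi_i,\eta_{i'}]=\delta_{ii'}$ on each homology group. We will use the following consequence.
\begin{itemize}
\item[$(\dagger)$] If $x\neq0$ has the lowest Maslov grading in an invariant graded subspace, then the product of the $n-1$ maps $\Phi_i$, $i\neq o$, in any order, is non-zero on $x$.
\end{itemize}
Indeed, every $\eta_i$ kills $x$, so applying all the $\eta_i$ to the product returns $x$.

\smallskip\noindent\emph{Step 3: the connecting map $\theta\colon H_*(G^+)\to H_*(G^-)$ is non-zero.}
If $j\geq1$, then (b) shows that $b$ is non-zero in $H_*(G^+)$, because $d$ strictly lowers height. Since $M(b)\leq-n$, (F4) gives $\theta[b]\neq0$.

In the other cases we claim that $H_*(G^-)\neq0$. If $j'\geq1$, then (a) shows that $a$ is a non-zero class. Suppose $j=j'=0$. Then $d'$ preserves $G^-$ by Step 2, and it preserves $G^+$ because it raises height. On $G^+$ we have $M'<z=z_{k'+1}-2(n-1)<1-n$, so $G^+$ is $d'$-acyclic by (F4). By Lemma~\ref{essential}, the quotient of $C$ spanned by $G^+$ is not essential. So the subcomplex spanned by $G^-$ is essential, and the same lemma proves the claim.

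If $\theta$ were zero, then $H_*(G^-)$ would inject into $H_*(G)$, and so would lie in gradings $1-n\leq M\leq-2$. This contradicts $(\dagger)$.

\smallskip\noindent\emph{Step 4: the contradiction.}
By (a) and (b), the image of $\theta$ lies in gradings $-2h+1-n\leq M\leq-2h$. By $(\dagger)$ it reaches both ends of this range, and
\[
\Big(\prod_{i\neq o}\Phi_i\Big)db=a,
\]
with the factors in any order. If $j=j'=0$, then none of these maps raises $A_l$. So $v'_l\leq v_l$, a contradiction.

Otherwise let $\Psi$ be a product of the $\Phi_i$ with $i\neq l,l'$. It does not raise $A_l$. If $j'\geq1$, then $\Phi_l\Psi db=a$, so $\Psi db$ is a non-zero element of $G^-$ with $M=-2h-1$. By (a) it has Alexander grading $v'$, and again $v_l'\leq v_l$. If $j\geq1$, write $\Phi_lb=b^++b^-$ with $b^\pm\in G^\pm$. By (a), $\Psi b^-=0$, so $a=d\Psi b^+$. By (b), $b^+$ has Alexander grading $v$. Once more $v'_l\leq v_l$.
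\end{proof}

As in~\cite{BD}, we now use Hoste's formula to control linking numbers.

\begin{lemma}\label{diagonal}
For every $k\in\I$ we have $s_k=(N/2-k)\one$.
\end{lemma}

\begin{proof}
Call $k$ \emph{central} if $2g\leq k<(n-1)m$. By~\eqref{jk} the central indices form an interval in $\I$, and this interval is invariant under $k\mapsto N-1-k$. For central $k$, the lemma therefore follows from Proposition~\ref{junction} and $s_{N-1-k}=\one-s_k$.

Call the other elements of $\I$ \emph{outer}. By Lemma~\ref{cubes}, up to a unit,
\begin{equation}\label{alex}
\Delta_L=\sum_{k\in\I}(-1)^{j_k}\tbinom{n-2}{j_k}t^{s_k}.
\end{equation}
By~\eqref{jk}, each residue class modulo $m$ contains $n-1$ elements of $\I$, with $j_k=0,\dots,n-2$. Their coefficients sum to zero. The classes of $0,\dots,2g-1$ contain one outer index each, and the other classes contain none. There are $g$ outer indices before the central ones, with coefficient $1$, and $g$ after them, with coefficient $(-1)^n$.

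Let $\lambda_i=(\ell_{il})_{l\neq i}\in\Z^{n-1}$. By the Torres formula, the terms of~\eqref{alex} cancel when we delete the $i$th coordinate of the exponents and reduce modulo $\lambda_i$. We claim that $\lambda_i=\pm m\one$ for every $i$.

If $\lambda_i$ is not a multiple of $\one$, the central terms remain distinct after this reduction. The absolute values of their coefficients sum to $2^{n-2}m-2g$. This exceeds $2g$ unless $n=3$ and $m=2g$. Outside that case, then, every $\lambda_i$ is a multiple of $\one$. So all linking numbers are equal, and Hoste's formula shows that they equal $\pm m$.

Now let $n=3$ and $m=2g$. The $m$ central terms remain distinct modulo $\lambda_3$ unless
\begin{itemize}
\item[(i)] $\ell_{13}=\ell_{23}$ and $0<|\ell_{13}|<m$.
\end{itemize}
If they remain distinct, each cancels exactly one outer term. In each such pair the positive term has the smaller index, so by Proposition~\ref{junction} its exponent is larger in every coordinate. Hence the entries of $\lambda_3$ are non-zero and of the same sign, and $\Delta_{L_1\cup L_2}$ is, up to a unit, a sum of at least $m$ monomials with coefficient $1$. As $|\Delta_{L_1\cup L_2}(1,1)|=|\ell_{12}|$, we obtain
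\begin{itemize}
\item[(ii)] $\ell_{13}\ell_{23}>0$ and $|\ell_{12}|\geq m$.
\end{itemize}
One of (i) and (ii) holds for every ordering of the components. So the three linking numbers have the same sign, and Hoste's formula reads $\ell_{12}\ell_{13}+\ell_{12}\ell_{23}+\ell_{13}\ell_{23}=3m^2$. Order the components so that $|\ell_{12}|$ is least. Then (i) makes this sum too small, and (ii) forces all three absolute values to be $m$. This proves the claim.

Modulo $\lambda_i=\pm m\one$, the central terms add up to $2g$ distinct monomials with exponents on the diagonal. The $2g$ outer terms must cancel them. So for outer $k$, the coordinates of $s_k$ other than the $i$th are equal. Since $i$ is arbitrary and $n\geq3$, the vector $s_k$ is a multiple of $\one$, and its height determines which multiple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $L$ has $n'$ components. The Maslov gradings of $\HFK(K_{n,nm})$ lie in $\frac{n-1}{2}+\Z_{\leq0}$, while $\HFK(L)$ is non-zero in grading $\frac{n'-1}{2}$. Thus $n'\leq n$ and $n'\equiv n\pmod 2$. Also $n'\neq1$, since the total dimension is even. So $n'=n$ when $n\leq3$, and for $n\geq4$ this is assumed.

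It follows that $\HFL(L)\cong\HFL(K_{n,nm})$, by Lemmas~\ref{cubes} and~\ref{diagonal} if $n\geq3$, and by Proposition~\ref{twoprop} below if $n=2$. Now apply Theorem~\ref{BDthm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{detects}]
The unknot, $T(2,3)$ and $T(2,5)$ are $L$-space knots detected by knot Floer homology~\cite{OSgenus,Gh,FRW}, so Theorem~\ref{main} applies. Negative $m$ in (1) is handled by taking mirrors. The torus links in (2) and (3) are the cases $m=6$ and $m=10$.
\end{proof}

\section{Knot Floer homology and $(2,2m)$-cables of $L$-space knots}\label{two}

When $n=2$ the two chains of a level have the same Maslov grading, and the arguments above no longer separate them. We instead work down the complex from its top generator.

\begin{proposition}\label{twoprop}
Let $K$ be an $L$-space knot of genus $g$, and $m\geq\max(2g,1)$. If $L$ has two components and $\HFK(L)\cong\HFK(K_{2,2m})$, then $\HFL(L)\cong\HFL(K_{2,2m})$.
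\end{proposition}

Write $S=\{\sigma_0<\sigma_1<\cdots\}$, so that $\sigma_u=u+g$ for $u\geq g$. Put $\kappa=m-g$ and $\kappa'=\max(\kappa-1,g)$. Then $\sigma_u<m$ for $u<\kappa$, and $\sigma_u+1<m$ for $u<\kappa'$.

Theorem~\ref{GHthm} describes the part of $G$ of height at least $2g-m$. Each $u$ with $0\leq u<\kappa$ contributes dimensions $1,2,1$ in the gradings
\[
(M,\hgt)=(-2u-r,\;c_{\sigma_u}-r),\qquad r=0,1,2.
\]
If $m=2g$, there are two further generators, in gradings $(-2g,0)$ and $(-2g-1,0)$. Both have $A=0$ by (F2). Everything of smaller height has $M<-2\kappa-1$.

\begin{lemma}\label{squares}
The part of $G$ of height greater than $2g-m$ has a basis consisting of generators $a_u,y_u^1,y_u^2$ for $0\leq u<\kappa$ and $b_u$ for $0\leq u<\kappa'$, in gradings
\[
(M,A)=(-2u,v_u),\ (-2u-1,v_u-e_1),\ (-2u-1,v_u-e_2),\ (-2u-2,v_u-\one)
\]
respectively, with $\Phi_iy_u^i=a_u$, $\Phi_2b_u=y_u^1$ and $\Phi_1b_u=y^2_u$. Moreover $v_{u+1}\leq v_u-\one$ for $u<\kappa'$, where we set $v_g=0$ if $m=2g$.
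\end{lemma}

\begin{proof}
We begin with three consequences of the gradings.

First, on Maslov gradings $M\geq-2\kappa$ the map $\Phi_i$ is homogeneous of Alexander degree $e_i$, since in this range raising $M$ by one raises the height.

Second, the dimensions of $G$ in gradings $M=0,-1,\dots,1-2\kappa$ are $1,2,\dots,2$. By (F4), $d$ vanishes on grading $0$ and has rank one on each of the others.

Third, let $u<\kappa'$ and $k=\sigma_u$. Then $z_{i+1}\geq z_i+2$ for $i\leq k+1$. So for $r=0,1,2$, the generators with $M'=z_k+r$ are exactly those of height $c_k-r$. Thus $d'=\Phi_1+\Phi_2$ on heights $c_k-1$ and $c_k-2$. As $z_k+1\leq-3$, (F4) shows that $d'$ is exact at height $c_k-1$.

For $0\leq u\leq\kappa'$ we now construct $d$-cycles $y_u$ and $a_u\neq0$, with $M(y_u)=-2u-1$ and $\Phi_1y_u=\Phi_2y_u=a_u$. Let $a_0$ span Maslov grading $0$. By~\eqref{cliff} we may take $y_0=\eta_{12}a_0$.

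Suppose $y_u$ is given and $u<\kappa$. If $a_u$ has a component in grading $v$, then $y_u$ has components in gradings $v-e_1$ and $v-e_2$. This determines $v$, since Maslov grading $-2u-1$ has dimension two. So $a_u$ is homogeneous, of grading $v_u$ say, and $y_u=y_u^1+y_u^2$ with $A(y^i_u)=v_u-e_i$ and $\Phi_iy_u^l=\delta_{il}a_u$.

Suppose also that $u<\kappa'$. The kernel of $d'$ at this height is spanned by $y_u$, so $y_u=d'b_u$ for some generator $b_u$. Comparing Alexander gradings gives $A(b_u)=v_u-\one$, $\Phi_2b_u=y_u^1$ and $\Phi_1b_u=y_u^2$. Put $y_{u+1}=db_u$. Then
\[
\Phi_2y_{u+1}=dy_u^1,\qquad\Phi_1y_{u+1}=dy_u^2.
\]
These are equal because $dy_u=0$, and non-zero because $d$ has rank one. Their common value $a_{u+1}$ is a cycle. It is supported in gradings at most $v_u-e_1$ and at most $v_u-e_2$, hence at most $v_u-\one$. If $m=2g$ and $u+1=g$, then $y_g$ has height $0$. So $a_g$ has height at most $1$, and it is the further generator with $A=0$.

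Finally, $b_u$ and $a_{u+1}$ are independent, since only the second is a cycle. Counting dimensions shows that we have a basis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{twoprop}]
We first show that $v_g=(m/2-g)\one$. This is the definition if $m=2g$. If $m>2g$, comparing heights in Lemma~\ref{squares} gives $v_u=v_g-(u-g)\one$ for $g\leq u<\kappa$. The symmetry (F2) exchanges the Alexander gradings of $\{y_g^1,y_g^2\}$ with those of $\{y^1_{\kappa-1},y^2_{\kappa-1}\}$, and the formula follows. By symmetry, it remains only to show that $v_0,\dots,v_{g-1}$ lie on the diagonal.

By Lemma~\ref{squares} and (F2), up to a unit,
\[
\Delta_L=\sum_{u<\kappa}t^{v_u}+\sum_{u<g}t^{\one-v_u}.
\]
There are $m$ terms. The Torres formula gives $|\ell_{12}|=m$, and it shows that for each $i$ the $i$th coordinates of these exponents are distinct modulo $m$.

Generators of height at least $m-2g$ have $A\geq v_g$, so those of height at most $2g-m$ have $A\leq-v_g$. Hence the part of $G$ with $A_1>g-m/2$ is spanned by pairs $(y_u^2,a_u)$ and $(b_u,y_u^1)$. Each pair is joined by the coefficient of $U_2$ in $\partial$. This part is therefore acyclic when $U_2=1$ and the other variables vanish. On the other hand, $a_0$ is a non-zero class when $V_2=1$ and the other variables vanish. By (F5), $A_1(a_0)-\ell_{12}\leq g-m/2$. The same argument applies to $A_2$, so $v_0\leq(m/2+g)\one$.

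For $u<g$ put $x_u^i=A_i(a_u)-\frac{m+1}{2}$. For fixed $i$, these are $g$ distinct elements of $\Z+\frac12$ lying in $(-g,g)$. No two of them sum to zero, because $A_i(a_u)\not\equiv1-A_i(a_{u'})\pmod m$. So their absolute values are $\frac12,\frac32,\dots,g-\frac12$ in some order. By the symmetry of $S$, the same is true of the averages
\[
\tfrac12(x_u^1+x_u^2)=g-\sigma_u-\tfrac12.
\]
Thus the vectors $x^1,x^2\in\mathbb{R}^g$ and their midpoint have the same Euclidean length. This forces $x^1=x^2$.
\end{proof}

\section{A detection result for Khovanov homology}\label{khsection}

We finish with the application to Khovanov homology. The strategy of passing to a thin link Floer complex follows Martin~\cite{Ma} and Binns--Dey~\cite{BDrank}.

\begin{theorem}\label{kh}
Khovanov homology with coefficients in $\F$ detects $T(2,2m)$ for every $m\neq0$.
\end{theorem}

Call $G$ \emph{thin} if the grading $\delta=M-\hgt(A)$ is constant on it.

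\begin{proposition}\label{thin}
Let $L$ be a two-component link with $|\ell_{12}|=m\geq1$. If $G=\HFL(L)$ is thin and $\dim G\leq4m$, then $L$ is $T(2,2m)$ or $T(2,-2m)$ as an unoriented link.
\end{proposition}

\begin{proof}
By the Torres formula, $\widetilde G$ contains at least $|\Delta_L(1,1)|=m$ squares. So $G$ is a sum of exactly $m$ squares, whose tops have Maslov gradings of the same parity. By thinness their heights also have the same parity. By the Torres formula again, the tops have distinct first coordinates and distinct second coordinates.

Consequently, if two squares have vertices whose Alexander gradings are equal or differ by $\pm e_i$, then their tops differ by $(\pm1,\pm1)$. This relation groups the squares into strings. Each string runs along a line of slope $\pm1$, since a turn would repeat a coordinate. By thinness and~\eqref{gr}, every term of $\partial$ is linear. So $C$ is a direct sum of complexes, one for each string.

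Some summand $C_0$ is essential. By Lemma~\ref{essential}, it has non-zero $d$-homology for each of the four orientations of $L$. Its rank is even, so by (F4) it carries all of that homology.

Now take any string, and let $x$ be its extreme corner at one end. In each coordinate direction $x$ has just one neighbouring generator. Since $\partial^2=0$, at most one of $U_i$ and $V_i$ occurs in the terms of $\partial$ entering or leaving $x$. Orient $L$ so that neither $V_1$ nor $V_2$ occurs. Then $x$ is non-zero in $d$-homology, so this string is $C_0$.

There is therefore a single string, centred at the origin by (F2). In particular $|A_1|\leq m/2$ on $G$. By (F5), $\HFK(L_1)$ lies in Alexander grading zero, so $L_1$ is unknotted~\cite{OSgenus}. Orient $L$ so that the string has slope $-1$. The top Alexander grading of $\HFK(L)$ is then $1$. By~\cite{Ni} it equals $(2-\chi)/2$, where $\chi$ is the maximal Euler characteristic of a Seifert surface. So $\chi=0$. Such a surface is connected because $\ell_{12}\neq0$, and it is thus an annulus with unknotted core.
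\end{proof}

\begin{proof}[Proof of Theorem~\ref{kh}]
After mirroring, assume $m\geq1$ and $\Kh(L;\F)\cong\Kh(T(2,2m);\F)$. The value and the derivative of the Jones polynomial at $1$ determine the number of components and the total linking number~\cite{Mu}. So $L$ has two components and $\ell_{12}=m$. Over $\F$, unreduced Khovanov homology determines reduced Khovanov homology~\cite{Sh}. The reduced homology of $L$, and hence of its mirror, therefore has dimension $2m$ and lies in one $\delta$-grading.

Nahm~\cite[Theorem 1.2]{Na} constructs a spectral sequence over $\F$, respecting relative $\delta$-gradings, from the reduced Khovanov homology of the mirror of $L$ to the reduced unoriented link Floer homology of $L$. The latter is the homology of the complex $C'$ obtained from $C$ by setting $U_1=V_1=0$ and $U_2=V_2=X$. So $H_*(C')$ has dimension at most $2m$ and lies in one $\delta$-grading. Both $X$ and the differential have $\delta$-degree $-1$. The short exact sequence
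\[
0\to C'\xrightarrow{\ X\ }C'\to G\to0
\]
thus gives an exact sequence $H_\delta(C')\to G_\delta\to H_\delta(C')$ for every $\delta$. Hence $G$ is thin and $\dim G\leq4m$.

By Proposition~\ref{thin}, and since $\ell_{12}=m$, the link $L$ is either $T(2,2m)$ or $T(2,-2m)$ with one component reversed. These agree if $m=1$. If $m\geq2$, only the second has non-zero Khovanov homology in homological degree one. Hence $L=T(2,2m)$.
\end{proof}

\end{document}
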